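\documentclass[leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Rep}{\mathtt{Rep}}
\DeclareMathOperator{\Gr}{\mathtt{Gr}}
\DeclareMathOperator{\Fil}{\mathtt{Fil}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
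\newcommand{\one}{\mathbf{1}}
\newcommand{\isoto}{\stackrel{\sim}{\longrightarrow}}

\begin{document}
\title{An elementary proof that filtered fiber functors split}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Ziegler's splitting theorem for filtered fiber
  functors, over any base ring and for any totally ordered abelian index
  group, by applying Newton's method to finitely many homogeneous equations.
\end{abstract}

\section{Introduction}

The subject of this note is the main theorem of Ziegler's article \cite{Zie24}.
Fix a totally ordered abelian group $\Gamma$ and a smooth affine group scheme
$G$ over a ring $R$, and write $\Rep^\circ G$ for the category of
representations of $G$ on finitely generated projective $R$-modules. A filtered
(resp.\ graded) fiber functor over an $R$-scheme $S$ is an exact $R$-linear
tensor functor from $\Rep^\circ G$ to $\Gamma$-filtered (resp.\
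$\Gamma$-graded) quasi-coherent sheaves on $S$. A grading determines a
filtration, and a filtered fiber functor which arises in this way from a graded
one is said to be splittable.

\begin{theorem}[{\cite{Zie24}}, cf.\ Theorem \ref{MainThm}]
  Suppose that every representation of $G$ is a quotient of a direct sum of
  objects of $\Rep^\circ G$. Then all filtered fiber functors on
  $\Rep^\circ G$ over affine $R$-schemes are splittable.
\end{theorem}

Over a field, the theorem goes back to Deligne \cite[IV.2.4]{SR} under
restrictions on $G$ and to Ziegler \cite{Zie15} in general. Many reductive
group schemes were treated by Cornut \cite{Cor}. We know of two proofs over an
arbitrary ring. The one in \cite{Zie24} starts from the theorem over fields. It
develops base change for filtered fiber functors, extends splittings from
points to \'etale neighborhoods, and then shows that the splittings form a
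torsor under an iterated extension of vector groups. The one of Wedhorn
\cite[Subsection 4.3]{Wed} is written for $\Gamma=\BZ$. It uses the Rees
construction and Tonini's Tannaka duality \cite{Ton} to pass to $G$-bundles on
$[\mathbb{A}^1_S/\mathbb{G}_m]$. It then applies a general theorem on bundles
over henselian pairs of stacks \cite[Theorem 3.11]{Wed}, which rests on work of
Alper, Hall and Rydh \cite{AHR}.

Wedhorn's proof is the closest to ours, and we take from it the plan of lifting
an isomorphism from the special fiber of the Rees construction. The
simplification lies in how the lift is found. We regard it as a homogeneous
solution of a smooth system of finitely many homogeneous equations. One step of
Newton's method corrects the unsatisfied equations of lowest degree without
disturbing those of smaller degree. So an exact solution is reached after at
most as many steps as there are equations (Lemma \ref{Newton}). This argument
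replaces the theory of henselian pairs of stacks, and it is the same for all
$\Gamma$. We use neither the theorem over fields nor any structure theory of
group schemes.

Like both earlier proofs, ours needs the fact that fiber functors are
fpqc-locally isomorphic. We include a short proof of this in Section
\ref{Prelim}, so that the only results quoted are the three standard facts in
Subsection \ref{Conventions}. A reader who grants the local isomorphy can pass
from Construction \ref{Coend} directly to Sections \ref{Graded} and
\ref{Filtered}.

\section{Preliminaries} \label{Prelim}

\subsection{Tensor Categories and Smooth Algebras} \label{Conventions}

Rings and algebras are commutative. Tensor categories are symmetric monoidal
with unit $\one$, and tensor functors are strong symmetric monoidal. An algebra
is smooth if it is finitely presented and algebra homomorphisms out of it lift
along surjections with square-zero kernel. We use the following facts.

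\begin{enumerate}[(a)]
\item Tensor functors preserve duals, and the dualizable modules over a ring
  are the finitely generated projective ones. A tensor morphism between tensor
  functors is invertible if all objects of their source are dualizable
  \cite[I.5.2.3]{SR}.
\item A surjection from a polynomial ring in finitely many variables onto a
  finitely presented algebra has finitely generated kernel
  \cite[Tag 00R2]{Stacks}.
\item An algebra which becomes smooth after a faithfully flat base change is
  smooth \cite[Tag 02VL]{Stacks}.
\end{enumerate}

\subsection{Representations and Fiber Functors}

Throughout, $G$ is a smooth affine group scheme over $R$ with \emph{enough
dualizable representations}: each representation of $G$ is a quotient of a
direct sum of objects of $\Rep^\circ G$. An element of a direct sum lies in a
finite subsum, so this gives:
\begin{equation} \label{Enough}
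  \parbox{0.85\textwidth}{Each element of a representation $M$ lies in the
  image of an equivariant map $X\to M$ with $X\in\Rep^\circ G$.}
\end{equation}
Since $G$ is flat, kernels of equivariant maps are subrepresentations.
Exactness of sequences in $\Rep^\circ G$ refers to the underlying modules.

A \emph{fiber functor} over an $R$-algebra $\Lambda$ is an exact $R$-linear
tensor functor $\omega$ from $\Rep^\circ G$ to $\Lambda$-modules. By (a) its
values are finitely generated and projective. Hence
$\omega_C=\omega\otimes_\Lambda C$ is a fiber functor for every
$\Lambda$-algebra $C$. We write $\omega_G$ for the forgetful fiber functor over
$R$.

We recall the usual algebra of matrix coefficients, cf.\ \cite{Del}.

\begin{construction} \label{Coend}
  Let $\omega,\omega'$ be fiber functors over $\Lambda$. Let
  $B(\omega,\omega')$ be the quotient of
  \[
    \bigoplus_X \omega(X)\otimes_\Lambda\omega'(X)^\vee,
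  \]
  where $X$ runs through a skeleton of $\Rep^\circ G$, by the relations
  \[
    [\omega(u)(m),\ell]=[m,\ell\circ\omega'(u)]
    \qquad (u\colon X\to Y,\ m\in\omega(X),\ \ell\in\omega'(Y)^\vee).
  \]
  Here $[m,\ell]$ is the class of $m\otimes\ell$. For a $\Lambda$-module $C$,
  the formula $h([m,\ell])=(\ell\otimes\id_C)(\theta_X(m))$ matches linear maps
  $h\colon B(\omega,\omega')\to C$ with natural transformations
  $\theta\colon\omega\to\omega'\otimes_\Lambda C$.

  The product $[m,\ell][m',\ell']=[m\otimes m',\ell\otimes\ell']$ makes
  $B(\omega,\omega')$ a $\Lambda$-algebra, whose unit $[1,\id]$ comes from
  $X=\one$. The ring axioms follow from the relations for the associativity,
  commutativity and unit constraints of $\Rep^\circ G$. If $C$ is a
  $\Lambda$-algebra, then $h$ is an algebra homomorphism precisely when
  $\theta$ respects tensor products and the unit. So by (a), the algebra
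  $B(\omega,\omega')$ represents the functor
  \[
    C\longmapsto\{\text{tensor isomorphisms }\omega_C\isoto\omega'_C\}.
  \]
  In particular its formation commutes with base change.
\end{construction}

The next proposition is a known form of Tannaka duality, cf.\
\cite{Del,Lur,Sch,Ton}. The filtered colimit in its proof is adapted from
Sch\"appi \cite[Theorem 1.3.1]{Sch}.

\begin{proposition} \label{Smooth}
  Let $\omega,\omega'$ be fiber functors over an $R$-algebra $\Lambda$.
  \begin{enumerate}[(i)]
  \item The $R$-algebra $B(\omega_G,\omega_G)$ is isomorphic to $\CO(G)$.
  \item The $\Lambda$-algebra $B(\omega_{G,\Lambda},\omega)$ is faithfully
    flat.
  \item The $\Lambda$-algebra $B(\omega,\omega')$ is smooth.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) Let $G$ act on $\CO(G)$ by right translation, and let $\varepsilon$ be
  evaluation at the identity. For $\ell\in X^\vee$, the formula
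  $c_\ell(x)(g)=\ell(gx)$ defines the unique equivariant map
  $c_\ell\colon X\to\CO(G)$ with $\varepsilon\circ c_\ell=\ell$. Thus every
  equivariant map $X\to\CO(G)$ is of this form, and by \eqref{Enough} the
  algebra homomorphism $[x,\ell]\mapsto c_\ell(x)$ is surjective.

  By forming direct sums, we can write any element of its kernel as a single
  class $[x,\ell]$. Applying \eqref{Enough} to $x\in\ker c_\ell$ gives
  $u\colon Z\to X$ in $\Rep^\circ G$ and $z\in Z$ with $u(z)=x$ and
  $c_\ell\circ u=0$. Then $\ell\circ u=0$, so $[x,\ell]=[z,\ell\circ u]=0$.

  (ii) Put $B=B(\omega_{G,\Lambda},\omega)$. Let $\CP$ be the category of pairs
  $(X,x)$ with $X\in\Rep^\circ G$ and $x\in X$, whose morphisms are the
  equivariant maps preserving the marked elements. It has finite products. Two
  morphisms $u,v\colon(X,x)\to(Y,y)$ are equalized by some $(Z,z)\to(X,x)$, by
  \eqref{Enough} applied to $x\in\ker(u-v)$. So $\CP^{\mathrm{op}}$ is
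  filtered. We claim that the maps $\ell\mapsto[x\otimes1,\ell]$ induce an
  isomorphism
  \[
    \colim_{(X,x)\in\CP^{\mathrm{op}}}\omega(X)^\vee\isoto B.
  \]
  Indeed, a linear map from the colimit to a $\Lambda$-module $C$ is a natural
  family of maps of sets $\theta_X\colon X\to\omega(X)\otimes_\Lambda C$.
  Naturality for the two projections and the sum map $X\oplus X\to X$ makes
  $\theta_X$ additive, and naturality for scalar multiplications makes it
  $R$-linear. So both sides have the same universal property.

  As a filtered colimit of projective modules, $B$ is flat. Suppose that
  $B\otimes_\Lambda k=0$ for a residue field $k$ of $\Lambda$. The unit of $B$
  comes from $\id\in\omega(\one)^\vee$ at the object $(\one,1)$. Since it
  vanishes in the filtered colimit $B\otimes_\Lambda k$, some
  $u\colon(X,x)\to(\one,1)$ satisfies $\omega(u)\otimes_\Lambda k=0$. But
  $u(x)=1$, so $0\to\ker u\to X\to\one\to0$ is an exact sequence in
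  $\Rep^\circ G$. Hence $\omega(u)\colon\omega(X)\to\Lambda$ is surjective, a
  contradiction.

  (iii) The algebra
  $C=B(\omega_{G,\Lambda},\omega)\otimes_\Lambda B(\omega_{G,\Lambda},\omega')$
  is faithfully flat over $\Lambda$ by (ii), and by construction
  $\omega_C\cong\omega_{G,C}\cong\omega'_C$. So (i) gives
  $B(\omega,\omega')\otimes_\Lambda C\cong\CO(G)\otimes_R C$. This is smooth
  over $C$, and we conclude by (c).
\end{proof}

\section{Graded Fiber Functors} \label{Graded}

All gradings are indexed by the totally ordered abelian group $\Gamma$. In this
section $\Lambda=\bigoplus_{\gamma\geq0}\Lambda^\gamma$ is a graded $R$-algebra
without components of negative degree, with $R$ mapping to $\Lambda^0$. For
$d\in\Gamma$ we have the homogeneous ideals
$\Lambda^{\geq d}=\bigoplus_{\gamma\geq d}\Lambda^\gamma$ and
$\Lambda^{>d}=\bigoplus_{\gamma>d}\Lambda^\gamma$. We put
$\bar\Lambda=\Lambda/\Lambda^{>0}$. A map is called graded if it preserves
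degrees.

The following graded version of Hensel's lemma is the main step.

\begin{lemma} \label{Newton}
  Let $B=\bigoplus_{\gamma\in\Gamma}B^\gamma$ be a graded $\Lambda$-algebra
  which is smooth over $\Lambda$. Every graded $\Lambda$-algebra homomorphism
  $e\colon B\to\bar\Lambda$ lifts to a graded $\Lambda$-algebra homomorphism
  $B\to\Lambda$.
\end{lemma}

\begin{proof}
  Choose finitely many homogeneous generators of $B$. The ideal of relations is
  homogeneous and, by (b), finitely generated. Thus
  \[
    B=\Lambda[x_1,\dots,x_n]/(f_1,\dots,f_m)
  \]
  with $x_i$ homogeneous of degree $w_i$ and $f_j$ homogeneous of degree $d_j$.

  Consider the tuples $a\in\prod_i\Lambda^{w_i}$ which lift $(e(x_i))_i$. Such
  tuples exist, and they satisfy $f_j(a)\in\Lambda^{d_j}\cap\Lambda^{>0}$.
  Choose one for which
  \[
    d=\min\{d_j\mid f_j(a)\neq0\}\in\{d_1,\dots,d_m,\infty\}
  \]
  is as large as possible, where $\min\emptyset=\infty$. If $d=\infty$, then
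  $x_i\mapsto a_i$ is the required lift.

  Suppose that $d\neq\infty$. Then $d>0$, so
  $\Lambda^{\geq d}\cdot\Lambda^{\geq d}\subset\Lambda^{>d}$. Hence for all
  $b_1,\dots,b_n\in\Lambda^{\geq d}$ we have
  \begin{equation} \label{Taylor}
    f_j(a+b)\equiv f_j(a)+\sum_i\frac{\partial f_j}{\partial x_i}(a)\,b_i
    \pmod{\Lambda^{>d}}.
  \end{equation}
  The tuple $a$ defines a homomorphism $B\to\Lambda/\Lambda^{\geq d}$, which
  lifts to $\Lambda/\Lambda^{>d}$ because $B$ is smooth. So we can choose the
  $b_i\in\Lambda^{\geq d}$ such that both sides of \eqref{Taylor} lie in
  $\Lambda^{>d}$ for all $j$.

  Let $c_i\in\Lambda^{\geq d}$ be the component of $b_i$ of degree $w_i$. The
  coefficient of $b_i$ in \eqref{Taylor} is homogeneous of degree $d_j-w_i$. So
  substituting $c$ for $b$ replaces the right hand side by its component of
  degree $d_j$, which still lies in $\Lambda^{>d}$. By \eqref{Taylor} for $c$,
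  we get $f_j(a+c)\in\Lambda^{>d}$ for all $j$. As
  $a+c\in\prod_i\Lambda^{w_i}$ also lifts $(e(x_i))_i$, this contradicts the
  maximality of $d$.
\end{proof}

\begin{remark}
  For $\Gamma=\BZ$, lifting results of this kind are known in much greater
  generality \cite{AHR,Wed}. Making an infinitesimal lift homogeneous is also
  the standard way to prove smoothness of fixed loci and attractors, cf.\
  \cite{Dri}. For general $\Gamma$ it matters that progress is measured by the
  degrees of the equations and not by powers of $\Lambda^{>0}$. For
  $\Gamma=\BQ$ and the ring $\Lambda$ used below, this ideal equals its own
  square.
\end{remark}

\begin{definition}
  Let $\Gr(\Lambda)$ be the tensor category of graded $\Lambda$-modules and
  graded maps, with the symmetry $m\otimes n\mapsto n\otimes m$. A \emph{graded
  fiber functor} over $\Lambda$ is an exact $R$-linear tensor functor
  $\Rep^\circ G\to\Gr(\Lambda)$. An ungraded ring is regarded as concentrated
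  in degree $0$.
\end{definition}

\begin{proposition} \label{LiftIso}
  Let $\omega,\omega'$ be graded fiber functors over $\Lambda$. Every graded
  tensor isomorphism $\omega_{\bar\Lambda}\isoto\omega'_{\bar\Lambda}$ lifts to
  a graded tensor isomorphism $\omega\isoto\omega'$.
\end{proposition}

\begin{proof}
  The modules $\omega(X)$ and $\omega'(X)^\vee=\omega'(X^\vee)$ are graded, and
  the relations and the product in Construction \ref{Coend} respect the
  gradings. So $B(\omega,\omega')$ is a graded $\Lambda$-algebra. Since
  $\omega'(X)^\vee$ is the dual of $\omega'(X)$ in $\Gr(\Lambda)$, a
  homomorphism from $B(\omega,\omega')$ to a graded $\Lambda$-algebra $C$ is
  graded if and only if the corresponding isomorphism
  $\omega_C\isoto\omega'_C$ is graded. By Proposition \ref{Smooth} (iii) we may
  apply Lemma \ref{Newton} to $B(\omega,\omega')$, which gives the claim.
\end{proof}

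\section{Filtered Fiber Functors} \label{Filtered}

\subsection{Filtered Modules}

Let $A$ be an $R$-algebra. An object of $\Fil(A)$ is an $A$-module $M$ with an
increasing family of submodules $(F^{\leq\gamma}M)_{\gamma\in\Gamma}$ whose
union is $M$. Morphisms are the linear maps preserving these submodules. (In
\cite{Zie24} the intersection of the $F^{\leq\gamma}M$ is also required to
vanish. We will not need this.) A sequence is \emph{exact} if it is exact on
each $F^{\leq\gamma}$. The tensor product is $M\otimes_AN$, where
$F^{\leq\gamma}(M\otimes_A N)$ is spanned by the $m\otimes n$ with
$m\in F^{\leq\delta}M$ and $n\in F^{\leq\gamma-\delta}N$ for some $\delta$.

For $N\in\Gr(A)$, let $\fil N$ be the module $N$ with
$F^{\leq\gamma}N=\bigoplus_{\delta\leq\gamma}N^\delta$. This defines a tensor
functor $\fil\colon\Gr(A)\to\Fil(A)$. We write $A(\gamma)$ for its value on $A$
placed in degree $\gamma$, so that $\one=A(0)$. For $M\in\Fil(A)$, let $\gr M$
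be the graded module with components
$\gr^\gamma M=F^{\leq\gamma}M/\sum_{\delta<\gamma}F^{\leq\delta}M$.

\begin{construction} \label{ReesConstr}
  Let $\Lambda=\bigoplus_{\gamma\geq0}At^\gamma$, with
  $t^\gamma t^\delta=t^{\gamma+\delta}$ and $t^\gamma$ of degree $\gamma$. Then
  $\bar\Lambda=A$. The Rees construction is the exact $A$-linear functor
  \[
    \Rees\colon\Fil(A)\to\Gr(\Lambda),\qquad
    M\mapsto\bigoplus_{\gamma\in\Gamma}(F^{\leq\gamma}M)\,t^\gamma.
  \]
  It is fully faithful: a morphism $\Rees(M)\to\Rees(N)$ is a family of linear
  maps $F^{\leq\gamma}M\to F^{\leq\gamma}N$ compatible with the inclusions, and
  such a family glues to a unique morphism $M\to N$. We have
  $\Rees(\one)=\Lambda$, and the natural maps
  \begin{equation} \label{ReesTensor}
    \Rees(M)\otimes_\Lambda\Rees(N)\to\Rees(M\otimes N),\qquad
    mt^\gamma\otimes nt^\delta\mapsto(m\otimes n)t^{\gamma+\delta}
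  \end{equation}
  respect the associativity, commutativity and unit constraints. Finally,
  comparing homogeneous components gives natural identifications
  \begin{equation} \label{ReesFibers}
    \Rees(M)\otimes_\Lambda\bar\Lambda=\gr M
    \qquad\text{and}\qquad
    N\otimes_A\Lambda=\Rees(\fil N)
  \end{equation}
  for $M\in\Fil(A)$ and $N\in\Gr(A)$. The second one sends $n\otimes t^\delta$
  to $nt^{\gamma+\delta}$ for $n\in N^\gamma$, so it is compatible with tensor
  products.
\end{construction}

\begin{lemma} \label{Dualizable}
  If $M$ is dualizable in $\Fil(A)$, then \eqref{ReesTensor} is an isomorphism.
  Hence $\Rees$ restricts to a fully faithful tensor functor on dualizable
  objects.
\end{lemma}

\begin{proof}
  For $M=A(\gamma)$, both sides of \eqref{ReesTensor} are identified with
  $t^\gamma\Rees(N)$. So it suffices to show that a dualizable $M$ is a retract
  of a finite direct sum of such objects.

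  Let $M'$ be a dual of $M$, with evaluation $\ev\colon M'\otimes M\to\one$.
  The coevaluation sends $1$ into $F^{\leq0}(M\otimes M')$, hence to a finite
  sum $\sum_im_i\otimes\ell_i$ with $m_i\in F^{\leq\gamma_i}M$ and
  $\ell_i\in F^{\leq-\gamma_i}M'$. The maps
  \[
    M\to\bigoplus_iA(\gamma_i),\quad m\mapsto(\ev(\ell_i\otimes m))_i,
    \qquad\quad
    \bigoplus_iA(\gamma_i)\to M,\quad(a_i)_i\mapsto\sum_ia_im_i
  \]
  preserve the filtrations. By the triangle identity, their composite is
  $\id_M$.
\end{proof}

\subsection{Splittings}

\begin{definition}
  A \emph{filtered fiber functor} over $A$ is an exact $R$-linear tensor
  functor $\varphi\colon\Rep^\circ G\to\Fil(A)$. It is \emph{splittable} if
  $\varphi=\fil\circ\psi$ for some graded fiber functor $\psi$ over $A$. Over
  an $R$-scheme, these notions are defined in the same way with quasi-coherent
  sheaves in place of modules.
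\end{definition}

\begin{theorem} \label{MainThm}
  Let $R$ be a ring, $\Gamma$ a totally ordered abelian group, and $G$ a smooth
  affine $R$-group scheme with enough dualizable representations. A filtered
  fiber functor $\varphi$ on $\Rep^\circ G$ over an $R$-scheme $S$ becomes
  splittable on each affine open subscheme of $S$.
\end{theorem}

\begin{proof}
  We may assume that $S=\Spec(A)$. Let $\Lambda$ be as in Construction
  \ref{ReesConstr}. The values of $\varphi$ are dualizable, so by Lemma
  \ref{Dualizable} the functor
  \[
    \omega'=\Rees\circ\varphi
  \]
  is a graded fiber functor over $\Lambda$. By \eqref{ReesFibers}, its base
  change to $\bar\Lambda=A$ is $\gr\circ\varphi$, which is therefore a graded
  fiber functor over $A$. Extending scalars along $A\to\Lambda$ and using
  \eqref{ReesFibers} again, we obtain a second graded fiber functor
  \[
    \omega=(\gr\circ\varphi)_\Lambda=\Rees\circ\fil\circ\gr\circ\varphi
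  \]
  over $\Lambda$, and
  $\omega_{\bar\Lambda}=\gr\circ\varphi=\omega'_{\bar\Lambda}$.

  By Proposition \ref{LiftIso}, the identity of $\gr\circ\varphi$ lifts to a
  graded tensor isomorphism $\omega\isoto\omega'$. By the full faithfulness in
  Lemma \ref{Dualizable}, this comes from a tensor isomorphism
  \[
    \sigma\colon\fil\circ\gr\circ\varphi\isoto\varphi.
  \]
  Let $\psi(X)$ be the module underlying $\varphi(X)$, graded by the submodules
  $\sigma_X(\gr^\gamma\varphi(X))$. Then $\sigma$ identifies $\gr\circ\varphi$
  with $\psi$, so $\psi$ is a graded fiber functor. Since each $\sigma_X$ is an
  isomorphism of filtered modules, $\fil\circ\psi=\varphi$.
\end{proof}

\begin{thebibliography}{Stacks}

\bibitem[AHR]{AHR}
J.~Alper, J.~Hall and D.~Rydh.
The \'etale local structure of algebraic stacks.
arXiv:1912.06162.

\bibitem[Cor20]{Cor}
C.~Cornut.
Filtrations and buildings.
\emph{Mem. Amer. Math. Soc.} 266, 2020.

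\bibitem[Del90]{Del}
P.~Deligne.
Cat\'egories tannakiennes.
In \emph{The Grothendieck Festschrift, Vol.~II}, pages 111--195.
Birkh\"auser, 1990.

\bibitem[Dri]{Dri}
V.~Drinfeld.
On algebraic spaces with an action of $\mathbb{G}_m$.
arXiv:1308.2604.

\bibitem[Lur]{Lur}
J.~Lurie.
Tannaka duality for geometric stacks.
arXiv:math/0412266.

\bibitem[SR72]{SR}
N.~Saavedra Rivano.
\emph{Cat\'egories Tannakiennes}.
Lecture Notes in Mathematics 265. Springer, 1972.

\bibitem[Sch]{Sch}
D.~Sch\"appi.
A characterization of categories of coherent sheaves of certain algebraic
stacks.
arXiv:1206.2764.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors.
\emph{The Stacks Project}.
\url{https://stacks.math.columbia.edu}.

\bibitem[Ton]{Ton}
F.~Tonini.
Stacks of fiber functors and Tannaka's reconstruction.
Preprint.

\bibitem[Wed]{Wed}
T.~Wedhorn.
Extension and lifting of $G$-bundles on stacks.
arXiv:2311.05151, revised version.

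\bibitem[Zie15]{Zie15}
P.~Ziegler.
Graded and filtered fiber functors on Tannakian categories.
\emph{J. Inst. Math. Jussieu} 14(1):87--130, 2015.

\bibitem[Zie24]{Zie24}
P.~Ziegler.
Filtered fiber functors over a general base.
arXiv:2401.02279.

\end{thebibliography}

\end{document}
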